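# Scott's theorem and Stone duality for all represented spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the hyperspace of closed subsets of an arbitrary represented space, with positive and negative information, is computably compact. From this we derive the structure of the double powerspace $\mathcal O^2$ without any countable-base hypothesis. The space $\mathcal O^2X$ is computably isomorphic to the space of compact sets of overt sets. The computably injective spaces are exactly the computable complete lattices. The $\mathcal O^2$-algebras are those among them that satisfy one distributive law. Stone duality holds for Hausdorff frames but fails in general: there is a nontrivial quasi-Polish $\mathcal O^2$-algebra without points. For Neumann's envelopes of discontinuous functions we obtain a computable factorisation operator that is optimal for every function.

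## 1. Introduction

Scott [Sco72] proved that the injective $T_0$ spaces are the continuous lattices. Hofmann and Lawson [HL78] proved that the distributive ones are the topologies of locally compact sober spaces.

Computable analysis goes far beyond local compactness. It works with represented spaces, among which the admissible ones correspond to the $\mathrm{qcb}_0$ spaces. The injective spaces here, relative to Taylor's $\Sigma$-split embeddings [Tay02], are the retracts of open-set lattices. Neumann's theory of envelopes [N19, N22] is built on these spaces and on the monad $\mathcal O^2$. We determine what these objects are.

### 1.1 Setting

A represented space is a set $X$ with a surjection $\delta\colon D\to X$, where $D\subseteq\mathbb N^{\mathbb N}$. It carries the final topology and the specialisation preorder $\le$. Products, subspaces and function spaces are those of represented spaces. A map is *continuous* if it is computable relative to an oracle. This implies topological continuity, and is equivalent to it when the codomain is admissible. A space is *computably Hausdorff* if inequality is semidecidable.

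Let $\Sigma$ be Sierpiński space and $\mathcal OX=\Sigma^X$. The monad $\mathcal O^2$ has unit $\nu(x)=\{U:x\in U\}$ and multiplication $\mu$. It acts on maps by $h^{**}(\mathcal U)=\{V:h^{-1}V\in\mathcal U\}$. We use three hyperspaces, each containing $\emptyset$.

- $\mathcal VX$ consists of the closed sets $A$, named as $\Diamond A=\{U:U\cap A\ne\emptyset\}\in\mathcal O^2X$. These are the *overt* sets.
- $\mathcal KX$ consists of the compact upper sets $K$, named as $\Box K=\{U:K\subseteq U\}\in\mathcal O^2X$.
- $\mathcal HX$ consists of the closed sets $A$, named by a name of $X\setminus A\in\mathcal OX$ together with a name of $\Diamond A$.

A space $X$ is *computably compact* if "$U=X$" is semidecidable for $U\in\mathcal OX$.

Following [N22], $L$ is *computably injective* if it is a computable retract of some $\mathcal OZ$. Equivalently, $\nu_L$ has a computable left inverse. It is a *computable complete lattice* if $\nu_L$ is a computable embedding, $(L,\le)$ is a complete lattice, and $\sup\colon\mathcal VL\to L$ and $\inf\colon\mathcal KL\to L$ are computable.

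All our results relativise, so they also hold with "continuous" in place of "computable". We call the relativised lattices *complete qcb lattices*; [N22] calls them effective complete lattices.

### 1.2 Previous results

**Hyperspaces.** The Fell topology is always compact [Fel62]. Computable compactness of the hyperspace is known for special spaces such as $\mathbb R^d$ [MV21, Prop. 3.6].

**Powerspaces.** De Brecht and Kawai [dBK19] proved $\mathcal O^2X\cong\mathcal{KV}X$ for countably based $X$, and $\mathcal{OV}X\cong\mathcal{KO}X$ for quasi-Polish $X$. Neumann [N19] gave computable versions under countable-base hypotheses, and such a hypothesis persists in [N22, Prop. 2.2]. For locales, see [VT04]. One obstacle to the general case is that represented hyperspaces carry the sequentialisations of the Vietoris topologies. These can be finer, so the usual subbase arguments do not establish compactness.

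Schröder [Sch15] showed that $\mathcal U\mapsto\bigcap\mathcal U$ is a continuous map $\mathcal O^2X\setminus\{\emptyset\}\to\mathcal KX$ for sequentially Hausdorff qcb spaces.

**Injectives and algebras.** Every computably injective space is a computable complete lattice [N19, N22]. For effectively countably based lattices the converse follows from the isomorphism above. In general the two notions have been treated separately; for example, [N22, Thm. 5.2] needs an extra argument to prove one particular lattice injective. Algebras of the double power monad on equilogical spaces were related to frames in [FRS19].

**Envelopes.** Neumann [N22] asks how to obtain the factorisation of a continuous map through an envelope of $f$. He solves this for uniformly envelopable $f$. Scott's greatest extension depends continuously on the map being extended only under a properness condition [Esc98].

### 1.3 New results

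To my knowledge the following theorems are new, apart from the cases and the implication just listed.

**Theorem A.** For every represented space $X$, the space $\mathcal HX$ is computably compact. A single algorithm works for all $X$.

**Theorem B (normal forms).** For every represented space $X$, the maps
$$\mathcal O^2X\to\mathcal{KV}X,\qquad \mathcal U\mapsto\mathcal U^\#=\{A:X\setminus A\notin\mathcal U\},$$
$$\mathcal{OV}X\to\mathcal{KO}X,\qquad \mathcal W\mapsto\mathcal W^\flat=\{U:X\setminus U\notin\mathcal W\}$$
are computable isomorphisms. Moreover $\mathcal U=\bigcap_{A\in\mathcal U^\#}\Diamond A$.

Thus every semidecidable property of open sets $U$ has the form "for all $A$ in a computably compact family, there is $x\in A$ with $x\in U$".

**Theorem C (Scott's theorem).** A represented space $L$ is computably injective if and only if it is a computable complete lattice. In that case
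$$\rho_L(\mathcal U)=\inf_{A\in\mathcal U^\#}\sup A$$
is computable, and it is the greatest continuous left inverse of $\nu_L$.

**Theorem D (algebras).** A represented space $L$ carries a computable $\mathcal O^2$-algebra structure if and only if it is a computable complete lattice satisfying
$$a\vee\inf K=\inf_{x\in K}(a\vee x)\qquad\text{for all }a\in L\text{ and compact }K\subseteq L.\tag{D}$$
The structure map is then unique and equals $\rho_L$. A continuous map between algebras is a homomorphism if and only if it preserves finite joins and compact meets.

A frame is *Hausdorff* (see [PP21]) if it satisfies:
$$\text{if }\top\ne a\not\le b,\text{ there are }u\not\le a\text{ and }v\not\le b\text{ with }u\wedge v=\bot.\tag{H}$$

**Theorem E (Stone duality).**

1. A complete qcb lattice is isomorphic to $\mathcal OX$ for a Hausdorff qcb space $X$ if and only if it is distributive and satisfies (H). The isomorphism can be taken computable if the lattice is computable and the witnesses in (H) can be chosen from a computable sequence of pairs with meet $\bot$.
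2. There is a computable $\mathcal O^2$-algebra $L$ with $\bot\ne\top$ whose topology is quasi-Polish and which has no frame homomorphism to $\{0,1\}$. In particular, $L$ is not the open-set lattice of any topological space.

For an arbitrary function $f\colon X\to Y$, the *principal $\mathcal O^2Y$-envelope* is the greatest continuous $F\colon X\to\mathcal O^2Y$ with $F\le\nu\circ f$ [N22].

**Theorem F (optimal factorisation).** Let $Y$ be a represented space and $M$ a computable complete lattice.

1. The operator
$$E\colon M^Y\to M^{\mathcal O^2Y},\qquad E(\varphi)(\mathcal U)=\inf_{A\in\mathcal U^\#}\ \sup_{y\in A}\varphi(y)$$
is computable, and $E(\varphi)\circ\nu=\varphi$. For **every** function $f\colon X\to Y$ with principal envelope $F$, the map $(\varphi,x)\mapsto E(\varphi)(F(x))$ is the greatest continuous $T\colon M^Y\times X\to M$ satisfying $T(\varphi,x)\le\varphi(f(x))$.
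2. If $\sup\colon\mathcal VY\to Y$ exists and is computable, then Scott's greatest continuous extension of $\varphi$ along $\nu_Y$ is computable from $\varphi$. If $Y$ is computably Hausdorff, the same holds along $\nu_Y\colon Y\to\mathcal O^2Y\setminus\{\emptyset\}$.

By part 1, any information about $\varphi\circ f$ that can be extracted from some envelope, continuously in $\varphi\in M^Y$, is already computed by $E$ from $F$. Part 2 covers $Y=\mathcal VZ$ for every $Z$, which is the codomain used for multivalued problems.

## 2. Standard facts

We use the following facts; see [Pau16, Sch15, Sch21], and [Esc04] for the style of reasoning.

**(S1) Codes.** A set $W\subseteq\mathbb N^*$ is a *code* of an open set $U\subseteq X$ if, for all $p\in D$, we have $\delta(p)\in U$ exactly when $p$ has a prefix in $W$. Fix a computable list $w_1,w_2,\dots$ of $\mathbb N^*$. For a finite or infinite sequence $s$ of natural numbers put
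$$c(s)=\{w_n:n\ge1\text{ occurs in }s\}.$$
Up to computable equivalence, the names of $U\in\mathcal OX$ are the $r\in\mathbb N^{\mathbb N}$ for which $c(r)$ is a code of $U$. We use this convention for $\mathcal O(\mathcal OX)$ too.

**(S2) Order.** The space $\mathcal OX$ carries the Scott topology. Hence continuous maps from $\mathcal OX$ to a $T_0$ space preserve directed joins, and $K\subseteq X$ is compact if and only if $\Box K$ is open. The specialisation order on any represented subspace of $\mathcal OX$ is inclusion, and so is the order on $\mathcal VX$. Continuous maps are monotone.

**(S3) Quantifiers.** Semidecidable predicates are closed under $\forall x\in K$ and $\exists x\in A$, uniformly in $K\in\mathcal KX$ and $A\in\mathcal VX$. The maps $(h,K)\mapsto{\uparrow}h(K)$ and $(h,A)\mapsto\overline{h(A)}$ are computable. In $\mathcal OX$, joins are unions and compact meets are intersections.

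**(S4) Subspaces.** If $C\subseteq X$ is closed and $U\in\mathcal OC$, then $U\cup(X\setminus C)$ is open in $X$, computably from $U$ and $X\setminus C$. If $G\subseteq X$ is open and $U\in\mathcal OG$, then $U$ is open in $X$, computably from $U$ and $G$. A represented subspace of a countably based admissible space carries the subspace topology.

We also use freely that $\sup S=\sup\overline S$ and $\inf S=\inf{\uparrow}S$.

## 3. Compactness of the hyperspace

The idea is to quantify over all trees on $\mathbb N$, which form a compact space. A tree need not yield a name of a closed set. However, the information it yields always contains a name, and every closed set has a tree whose information is exactly a name. These two properties suffice.

A *tree* is a prefix-closed subset of $\mathbb N^*$, possibly empty. For a tree $T$ put
$$|T|=\overline{\{\delta(p):p\in D\text{ is a path through }T\}},$$
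$$N(T)=\mathbb N^*\setminus T,\qquad P(T)=\{s\in\mathbb N^*:c(s)\cap T\ne\emptyset\}.$$
For a closed set $A$, let $T_A$ be the tree of all prefixes of names of points of $A$. Since $\delta^{-1}A$ is closed in $D$, a sequence $p\in D$ is a path through $T_A$ if and only if $\delta(p)\in A$. In particular $|T_A|=A$.

**Lemma 1.** If $|T|=A$, then $N(T\cup T_A)$ is a code of $X\setminus A$, and $P(T\cap T_A)$ is a code of $\Diamond A$.

*Proof.* Let $p\in D$. If $\delta(p)\in A$, all prefixes of $p$ lie in $T_A$. If $\delta(p)\notin A$, then $p$ is a path through neither tree, so its sufficiently long prefixes lie outside both. This proves the first claim.

Let $r$ name $U\in\mathcal OX$. Then $r$ has a prefix in $P(T\cap T_A)$ if and only if $c(r)$ meets $T\cap T_A$. If $c(r)$ meets $T_A$, then $U$ meets $A$. Conversely, suppose $U$ meets $A=|T|$. Then $U$ contains $\delta(p)$ for some path $p\in D$ through $T$. This $p$ is also a path through $T_A$, and $c(r)$ contains a prefix of $p$. So $c(r)$ meets $T\cap T_A$. ∎

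**Proof of Theorem A.** From a name of $\mathcal W\in\mathcal O(\mathcal HX)$ we can enumerate a set $\Psi$ of pairs of words such that, for every name $(p,q)$ of a closed set $A$,
$$A\in\mathcal W\iff\text{some }(\sigma,\tau)\in\Psi\text{ has }\sigma\sqsubset p\text{ and }\tau\sqsubset q.\tag{1}$$
Say that $(\sigma,\tau)$ *accepts* a tree $T$ if $c(\sigma)\subseteq N(T)$ and $c(\tau)\subseteq P(T)$. We claim that
$$\mathcal W=\mathcal HX\iff\text{every tree is accepted by some pair in }\Psi.\tag{2}$$

Suppose $\mathcal W=\mathcal HX$. Let $T$ be a tree and $A=|T|$. By Lemma 1, $A$ has a name $(p,q)$ with
$$c(p)=N(T\cup T_A)\subseteq N(T),\qquad c(q)=P(T\cap T_A)\subseteq P(T).$$
By (1), some pair of prefixes of $p$ and $q$ lies in $\Psi$. That pair accepts $T$.

Conversely, let $A$ be closed and let $(\sigma,\tau)\in\Psi$ accept $T_A$. We can extend $\sigma$ and $\tau$ to sequences $p$ and $q$ with $c(p)=N(T_A)$ and $c(q)=P(T_A)$. By Lemma 1 with $T=T_A$, the pair $(p,q)$ names $A$. So $A\in\mathcal W$ by (1). This proves (2).

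The trees form a closed subset of the Cantor space $2^{\mathbb N^*}$. Acceptance by a given pair is an explicit Boolean combination of finitely many conditions $w\in T$. By compactness, the right side of (2) holds if and only if finitely many pairs in $\Psi$ together accept all trees.

For a finite set of pairs this is decidable: check all subtrees of the finite tree generated by the words involved. Searching through the finite subsets of $\Psi$ therefore semidecides $\mathcal W=\mathcal HX$. The search does not refer to $X$ or $\delta$. ∎

## 4. Normal forms

The maps in Theorem B are those of [dBK19]. Theorem A supplies their well-definedness and computability in general.

**Proof of Theorem B.** For $\mathcal U\in\mathcal O^2X$ and $\mathcal W\in\mathcal{OV}X$,
$$\mathcal U^\#\subseteq\mathcal W\iff\forall A\in\mathcal HX\ (X\setminus A\in\mathcal U\ \text{ or }\ A\in\mathcal W)\iff\mathcal W^\flat\subseteq\mathcal U.$$
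The middle condition is semidecidable in $(\mathcal U,\mathcal W)$ by Theorem A. By (S2), $\mathcal U^\#$ and $\mathcal W^\flat$ are therefore compact upper sets, and both maps are computable.

Let $\mathcal C\in\mathcal{KV}X$. Since $\mathcal C$ is an upper set,
$$X\setminus U\notin\mathcal C\iff\forall A\in\mathcal C\ \exists x\in A\ (x\in U).$$
So $\mathcal C\mapsto\{U:X\setminus U\notin\mathcal C\}$ is a computable map to $\mathcal O^2X$ by (S3). It is inverse to $\#$ by definition. Taking $\mathcal C=\mathcal U^\#$ gives $\mathcal U=\bigcap_{A\in\mathcal U^\#}\Diamond A$.

Likewise, for $\mathcal C\in\mathcal{KO}X$,
$$X\setminus A\notin\mathcal C\iff\forall U\in\mathcal C\ \exists x\in A\ (x\in U).$$
This gives a computable inverse of $\flat$. ∎

*Remark.* For quasi-Polish spaces, [dBK19] also proves $\mathcal{VK}X\cong\mathcal O^2X$ and $\mathcal{VO}X\cong\mathcal{OK}X$. These canonical maps are not isomorphisms in general. The first is onto only if the Scott and compact-open topologies on $\mathcal OX$ agree. The second is injective only in that case, since a Scott-closed family and its compact-open closure have the same image. The two topologies differ for $X=\mathbb Q$ [Bou96].

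For $\mathcal U\in\mathcal O^2Y$ write $\ker\mathcal U=\bigcap\mathcal U$, with $\ker\emptyset=Y$. Since $Y\setminus{\downarrow}y$ is the largest open set omitting $y$,
$$y\in\ker\mathcal U\iff\mathcal U\subseteq\nu(y)\iff Y\setminus{\downarrow}y\notin\mathcal U\iff{\downarrow}y\in\mathcal U^\#.\tag{3}$$

**Corollary 2.**

1. If $\sup\colon\mathcal VY\to Y$ exists and is computable, then $\ker\mathcal U=\{\sup A:A\in\mathcal U^\#\}$, and $\ker\colon\mathcal O^2Y\to\mathcal KY$ is computable.
2. If $Y$ is computably Hausdorff, then $\ker\colon\mathcal O^2Y\setminus\{\emptyset\}\to\mathcal KY$ is computable. Moreover $\mathcal K_\bot Y=\{\Box K:K\in\mathcal KY\}\cup\{\emptyset\}$ is a computable retract of $\mathcal O^2Y$.

*Proof.* (1) If $A\in\mathcal U^\#$, then its superset ${\downarrow}\sup A$ is also in $\mathcal U^\#$. Now apply (3), Theorem B and (S3).

(2) Consider the predicate
$$\forall A\in\mathcal U^\#\ \big(A\cap V\ne\emptyset\ \text{ or }\ \exists x,y\in A\ (x\ne y)\big).$$
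It is semidecidable in $(\mathcal U,V)$. It says that $\emptyset\notin\mathcal U^\#$ and that every singleton in $\mathcal U^\#$ is contained in $V$. Points of $Y$ are closed, so by (3) this means $\mathcal U\ne\emptyset$ and $\ker\mathcal U\subseteq V$. Both claims follow. ∎

Part 2 is the computable form of Schröder's theorem [Sch15].

## 5. Injectivity and factorisation

**Proof of Theorem C.** Let $\alpha$ be a continuous left inverse of $\nu_L$. If $x\in A$ and $y$ is an upper bound of $A$, then $\nu(x)\subseteq\Diamond A\subseteq\nu(y)$. If $x\in K$ and $y$ is a lower bound of $K$, then $\nu(y)\subseteq\Box K\subseteq\nu(x)$. Monotonicity of $\alpha$ gives
$$\alpha(\Diamond A)=\sup A,\qquad\alpha(\Box K)=\inf K.\tag{4}$$
For computable $\alpha$, this proves the known implication from injective spaces to complete lattices.

Conversely, let $L$ be a computable complete lattice. By Corollary 2(1), $\rho_L=\inf\circ\ker$, and this map is computable. Since $\ker\nu(x)={\uparrow}x$, we have $\rho_L\circ\nu=\mathrm{id}$. So $L$ is a computable retract of $\mathcal O(\mathcal OL)$.

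Finally, let $\alpha$ be any continuous left inverse of $\nu_L$. By (3), $\alpha(\mathcal U)\le x$ for every $x\in\ker\mathcal U$. Hence $\alpha\le\rho_L$. ∎

Let $\varphi\colon Y\to M$ be continuous. A closed set $B$ lies in $(\varphi^{**}\mathcal U)^\#$ if and only if $\varphi^{-1}B\in\mathcal U^\#$. This holds if and only if $B\supseteq\varphi(A)$ for some $A\in\mathcal U^\#$. Therefore
$$\rho_M(\varphi^{**}\mathcal U)=\inf_{A\in\mathcal U^\#}\sup\varphi(A).\tag{5}$$

**Proof of Theorem F.** (1) By (5), $E(\varphi)=\rho_M\circ\varphi^{**}$. This is Neumann's extension operator, formed with the retraction of Theorem C. It is computable, and $E(\varphi)\circ\nu=\rho_M\circ\nu\circ\varphi=\varphi$. By monotonicity, $E(\varphi)(F(x))\le\varphi(f(x))$.

Now let $T$ be continuous, with $T(\psi,x')\le\psi(f(x'))$ for all $\psi$ and $x'$. Fix $\varphi$, $x$ and $A\in F(x)^\#$, and put $m=\sup\varphi(A)$. We must show $T(\varphi,x)\le m$.

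For $V\in\mathcal OY$ define
$$\varphi_V(y)=\begin{cases}\varphi(y)&y\in V,\\ \varphi(y)\wedge m&y\notin V.\end{cases}$$
We have
$$\nu(\varphi_V(y))=\{W:\varphi(y)\wedge m\in W,\text{ or both }y\in V\text{ and }\varphi(y)\in W\}.$$
This is continuous in $(V,y)$. Applying $\rho_M$ shows that $V\mapsto\varphi_V$ is continuous.

Since $M\setminus{\downarrow}m$ is open, the formula
$$G(x')=\{V:T(\varphi_V,x')\not\le m\}$$
defines a continuous map $G\colon X\to\mathcal O^2Y$. If $V\in G(x')$, then $\varphi_V(f(x'))\not\le m$, so $f(x')\in V$. Thus $G\le\nu\circ f$, and hence $G\le F$.

Take $V=Y\setminus A$. Then $V\notin F(x)$, so $V\notin G(x)$. Also $\varphi_V=\varphi$, because $\varphi\le m$ on $A$. Hence $T(\varphi,x)\le m$.

(2) By Corollary 2, the map $\mathcal U\mapsto\inf\varphi(\ker\mathcal U)$ is computable from $\varphi$ on the stated domain. It sends $\nu(y)$ to $\varphi(y)$. If $h$ is continuous and $h\circ\nu\le\varphi$, then (3) gives $h(\mathcal U)\le\varphi(y)$ for all $y\in\ker\mathcal U$. So this map is the greatest extension. ∎

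## 6. The algebras of the double powerspace

**Proof of Theorem D.**

*Step 1: homomorphisms preserve joins and compact meets.* The carrier of an algebra is a complete lattice by Theorem C. We have $h^{**}\Diamond A=\Diamond\overline{h(A)}$ and $h^{**}\Box K=\Box{\uparrow}h(K)$. The claim follows from (4).

*Step 2: uniqueness, and necessity of (D).* A structure map $\alpha\colon\mathcal O^2L\to L$ is a homomorphism from the free algebra $(\mathcal O^2L,\mu_L)$. Theorem B writes $\mathcal U$ as the compact meet $\bigcap_{A\in\mathcal U^\#}\Diamond A$. By Step 1 and (4), $\alpha(\mathcal U)=\rho_L(\mathcal U)$. Applying $\alpha$ to the identity
$$\nu(a)\cup\bigcap_{x\in K}\nu(x)=\bigcap_{x\in K}\big(\nu(a)\cup\nu(x)\big)$$
gives (D). Uniqueness, applied to the free algebra, also gives $\mu_L=\rho_{\mathcal O^2L}$.

*Step 3: the converse of Step 1.* Let $h\colon L\to M$ be a continuous map of complete qcb lattices that preserves finite joins and compact meets. For directed $S\subseteq L$, apply (S2) to $h\circ\rho_L$:
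$$h(\sup S)=h\rho_L\Big(\bigcup_{x\in S}\nu(x)\Big)=\sup h(S).$$
So $h$ preserves all joins. The set $\{\sup A:A\in\mathcal U^\#\}$ is compact, so by (5),
$$h(\rho_L\mathcal U)=\inf_{A\in\mathcal U^\#}\sup h(A)=\rho_M(h^{**}\mathcal U).$$

*Step 4: sufficiency of (D).* Let $L$ be a computable complete lattice satisfying (D). We show that $\rho_L=\inf\circ\ker$ preserves compact meets and finite joins.

For compact $\mathfrak C\subseteq\mathcal O^2L$, (3) gives $\ker\bigcap\mathfrak C=\bigcup_{\mathcal U\in\mathfrak C}\ker\mathcal U$. So compact meets are preserved.

Next, $\rho_L(\emptyset)=\bot$. If $K=\ker\mathcal U$ and $K'=\ker\mathcal U'$, then
$$\ker(\mathcal U\cup\mathcal U')=K\cap K'=\{x\vee y:x\in K,\ y\in K'\}.$$
Both $K$ and $K'$ are compact by Corollary 2. Two applications of (D) show that the infimum of this set is $\inf K\vee\inf K'$.

Step 3 with $h=\rho_L$ now gives $\rho_L\circ\mu_L=\rho_L\circ\rho_L^{**}$. Together with $\rho_L\circ\nu=\mathrm{id}$, these are the algebra laws. ∎

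*Remark.* For complete qcb lattices, (D) is strictly stronger than distributivity. By [HDW26], the space $Y=\mathcal O\mathbb Q$ is not sober, where $\mathbb Q$ has its usual topology. Let $A\subseteq Y$ be an irreducible closed set that is not a point closure, so $\sup A\notin A$. Put
$$\mathcal C=\{B\in\mathcal VY:\sup B\notin A\}^\flat.$$
Every member of the compact family $\mathcal C$ meets $A$. But $\bigcap\mathcal C$ misses $A$, because $Y\setminus{\downarrow}y\in\mathcal C$ for all $y\in A$.

Let $L=\{(U,i)\in\mathcal OY\times\Sigma:i=1\Rightarrow U\cap A\ne\emptyset\}$. This is a retract of $\mathcal OY\times\Sigma$, and it is a sublattice because $A$ is irreducible. So $L$ is a distributive complete qcb lattice. The law (D) fails for $a=(Y,0)$ and $K=\mathcal C\times\{1\}$, since $\inf K=(\bigcap\mathcal C,0)$.

## 7. Stone duality for Hausdorff frames

The classical spectral theory uses compactness of the Lawson topology [HL78, G+03]. Theorem A provides a substitute.

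Let $L$ be a computable complete lattice, and let $\Lambda=\{{\downarrow}x:x\in L\}\subseteq\mathcal HL$. A closed set $A$ lies outside $\Lambda$ exactly when $\sup A\in L\setminus A$, which is semidecidable. By Theorem A and (S4), $\Lambda$ is computably compact.

Identify $x$ with ${\downarrow}x$. The identity $\Lambda\to L$ is computable, and $a\not\le x$ is semidecidable on $L\times\Lambda$. In particular, each ${\uparrow}a$ is closed in $\Lambda$. Closed subsets of $\Lambda$ are uniformly compact, so the map
$$\mathcal O\Lambda\to L,\qquad U\mapsto\inf(\Lambda\setminus U)\tag{6}$$
is computable. By (S2), every downward directed family of closed sets $C_i\subseteq\Lambda$ satisfies
$$\inf\bigcap_iC_i=\sup_i\inf C_i.\tag{7}$$
All of this relativises.

**Proof of Theorem E(1).** If $X$ is Hausdorff, then $\mathcal OX$ is distributive. It satisfies (H): separate a point outside $a$ from a point of $a\setminus b$.

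Conversely, let $L$ be distributive and satisfy (H). Define the closed set
$$Q=\bigcap_{u\wedge v=\bot}({\uparrow}u\cup{\uparrow}v)\subseteq\Lambda,$$
and let $X=Q\setminus\{\top\}$, as a represented subspace of $\Lambda$.

*Every $x\in X$ is a coatom.* If $x<a<\top$, then (H) gives $u\not\le a$ and $v\not\le x$ with $u\wedge v=\bot$. This contradicts $x\in Q$. Coatoms of a distributive lattice are prime: $u\wedge v\le x$ implies $u\le x$ or $v\le x$.

Define
$$e\colon L\to\mathcal OX,\quad e(a)=X\setminus{\uparrow}a,\qquad\qquad j\colon\mathcal OX\to L,\quad j(U)=\inf(Q\setminus U).$$
The map $e$ is continuous. Since $X$ is open in $Q$, (S4) shows that $Q\setminus U$ is closed in $\Lambda$, continuously in $U$. So $j$ is continuous by (6).

*We have $j\circ e=\mathrm{id}$.* By distributivity, a finite intersection of the sets defining $Q$ has the form ${\uparrow}F$, with $F$ finite and $\inf F=\bot$. For such $F$,
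$$\inf({\uparrow}F\cap{\uparrow}a)=\inf_{z\in F}(z\vee a)=a.$$
By (7), $j(e(a))=\inf(Q\cap{\uparrow}a)=a$.

*We have $e\circ j=\mathrm{id}$.* Let $U\in\mathcal OX$, $C=Q\setminus U$ and $a=\inf C$. Clearly $e(a)\subseteq U$. Suppose for a contradiction that some $p\in U$ has $a\le p$. Put
$$J=\{v:u\wedge v=\bot\text{ for some }u\not\le p\}.$$
This set is directed, because $p$ is prime and $L$ is distributive.

For $v\in J$ with witness $u$, we have $C\subseteq{\uparrow}u\cup{\uparrow}v$. Therefore
$$u\wedge\inf(C\cap{\uparrow}v)\le a\le p,$$
and primeness gives $\inf(C\cap{\uparrow}v)\le p$.

Every $q\in C\setminus\{\top\}$ is a coatom different from $p$. By (H), some $v\in J$ has $v\not\le q$. Hence $\bigcap_{v\in J}(C\cap{\uparrow}v)=\{\top\}$. Now (7) gives $\top\le p$, a contradiction.

Thus $L\cong\mathcal OX$. For distinct $p,q\in X$, condition (H) provides disjoint neighbourhoods $e(u)$ and $e(v)$. So $X$ is Hausdorff.

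For the effective statement, define $Q$ using only the given computable sequence of pairs. Its elements other than $\top$ are still coatoms, hence prime, so this is the same set $Q$. Its complement is now a computable open set, and so $e$ and $j$ are computable. ∎

## 8. An algebra without points

**Proof of Theorem E(2).** Let $X=\mathbb Q^*$ be the set of finite words of rationals. Call $U\subseteq X$ open if

- (i) $U$ is closed under prefixes, and
- (ii) whenever $wq\in U$ with $q\in\mathbb Q$, and $v\in X$, the word $w\,(q+2^{-k})\,v$ lies in $U$ for all sufficiently large $k$.

*The representation.* Let $I=(X\times\mathbb Q)\sqcup(X\times\mathbb Q\times X)$, regarded as a countable discrete space. Let $Z=I\times\mathbb N_\infty$, where $\mathbb N_\infty$ is the one-point compactification of $\mathbb N$. Define a surjection $\pi\colon Z\to X$ by
$$\pi((w,q),k)=w,\qquad\pi((w,q,v),k)=w\,(q+2^{-k})\,v\qquad(k<\infty),$$
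with value $wq$ at $k=\infty$ in both cases. Name a point of $X$ by the names of its preimages. The final topology is then given by (i) and (ii).

A name of $U\in\mathcal OX$ amounts to a list of the elements of $U$ together with certain bounds. For each $i$ with $\pi(i,\infty)\in U$, it supplies a number beyond which $\pi(i,k)\in U$.

*The retraction.* For open $U$ put
$$dU=\{w:wq\in U\text{ for some }q\in\mathbb Q\}.$$
This is a prefix-closed subset of $U$. It satisfies (ii): apply (ii) for $U$ with $v0$ in place of $v$. This also supplies the bounds needed for a name of $dU$, so $d\colon\mathcal OX\to\mathcal OX$ is computable.

The map $d$ is idempotent. Indeed, if $wq\in U$, then $w\,(q+2^{-k})\,0\in U$ for some $k$, so $w\in ddU$. Clearly $d$ preserves unions.

Let $L=\{U\in\mathcal OX:dU=U\}$. It is a computable retract of $\mathcal OX$, hence a computable complete lattice, with $\bot=\emptyset\ne X=\top$. Since $dU$ is the largest member of $L$ inside $U$, joins in $L$ are unions, and the meet of a compact set $K\subseteq L$ is $d\bigcap K$. For $V\in L$,
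$$\inf_{U\in K}(V\cup U)=d\Big(V\cup\bigcap K\Big)=V\cup d\bigcap K.$$
So (D) holds, and $L$ is a computable $\mathcal O^2$-algebra by Theorem D.

*The space $L$ is quasi-Polish.* The map $U\mapsto\pi^{-1}U$ identifies $L$ with a represented subspace of the $\omega$-algebraic lattice $\mathcal OZ$. By (S4), it carries the subspace topology. It consists of the $W\in\mathcal OZ$ satisfying countably many implications between open conditions:

- $z\in W\Rightarrow z'\in W$, whenever $\pi z=\pi z'$;
- $z\in W\Rightarrow W$ contains some $z'$ such that $\pi z'$ extends $\pi z$ by one letter.

So $L$ is a $\mathbf\Pi^0_2$ subspace of an $\omega$-algebraic lattice, and is quasi-Polish [dB13].

*The frame $L$ has no points.* For $w\in X$, let $N_w$ be the set of words that do not have $w$ as a prefix. For $J\subseteq\mathbb Q$ open in the usual topology, put
$$U_{w,J}=N_w\cup\{\text{prefixes of words }wqv\text{ with }q\in J,\ v\in X\}.$$
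This set is prefix-closed, and each of its words has a one-letter extension in it. To check (ii), let $uq\in U_{w,J}$ and $v\in X$.

- If $u\in N_w$, then $u\,(q+2^{-k})\,v\in N_w$ for all but at most one $k$.
- If $u=w$, then $q\in J$, so $q+2^{-k}\in J$ for large $k$.
- If $u$ properly extends $w$, then every extension of $u$ lies in $U_{w,J}$.

Thus $U_{w,J}\in L$. The map $J\mapsto U_{w,J}$ preserves nonempty unions, and
$$U_{w,\emptyset}=N_w,\qquad U_{w,\mathbb Q}=X,\qquad U_{w,\mathbb Q\setminus\{q\}}=N_{wq}.$$
It also preserves binary meets. Indeed, $U_{w,J}\cap U_{w,J'}=U_{w,J\cap J'}$ unless $J$ and $J'$ are nonempty and disjoint. In that case the intersection is $N_w\cup\{w\}$, which $d$ sends to $N_w$.

Suppose $p\colon L\to\{0,1\}$ is a frame homomorphism. If $p(N_w)=0$, then $J\mapsto p(U_{w,J})$ is a frame homomorphism on the open sets of $\mathbb Q$. Since $\mathbb Q$ is sober, it is evaluation at some $q\in\mathbb Q$. Hence $p(N_{wq})=0$.

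For the empty word $w_0$ we have $N_{w_0}=\emptyset$, so $p(N_{w_0})=0$. By induction there are words $w_n$ of length $n$ with $p(N_{w_n})=0$. But $N_{w_n}$ contains all words shorter than $n$, so $\bigcup_nN_{w_n}=X$. This gives $p(\top)=0$, a contradiction. ∎

Theorem D describes all $\mathcal O^2$-algebras, and Theorem E(2) shows that they form a strictly larger class than the lattices $\mathcal OX$. We leave open an intrinsic description of that smaller class outside the Hausdorff case.
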